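\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Waff}{W^{\mathrm{aff}}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Brion's formula for affine Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\Waff$ an affine Weyl group, we show that a lower Bruhat interval meets each coset of the translation lattice in the lattice points of a convex polytope, and that Brion's formula enumerates these points. We deduce that the size of every lower interval is a linear combination of volumes of faces of a Weyl polytope, as predicted by Castillo, de la Fuente, Libedinsky and Plaza. We also obtain a closed formula for the cardinality of Kottwitz--Rapoport admissible sets, and answer a question of Besson and Hong in all types.
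\end{abstract}
\maketitle

\section{Introduction}

\subsection{Sizes of Bruhat intervals}
Let $\Phi$ be a reduced root system with Weyl group $W$ and affine Weyl group $\Waff$. The number of elements below $w\in\Waff$ in the Bruhat order is the Euler characteristic of the corresponding affine Schubert variety. When $w$ is the longest element of a double coset $Wt^\lambda W$, Castillo, de la Fuente, Libedinsky and Plaza \cite{CFLP1} expressed this number as a linear combination of the volumes of the faces of the Weyl polytope $\conv(W\lambda)$. On the basis of computer calculations, they predicted that such a \emph{geometric formula} exists for every lower interval. In \cite{CFLP2} they treat elements of the dominant cone in type $A$, and conjecture an extension to the lowest two-sided cell in all types.

In this note we prove the prediction, in all types and for all elements.

\subsection{Line bundles and reduction to Levi subgroups}
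Below the longest element of $Wt^\lambda W$, the interval is a union of $W$-cosets indexed by the lattice points of $\conv(W\lambda)$. A general interval has no such description. We instead cut it along the cosets of the translation lattice, and show that each piece indexes the sections of a line bundle on the toric variety of the Weyl fan. These bundles need not be nef, so Brion's theorem \cite{Br} does not apply. Our main result, Theorem \ref{Precise}, says that their higher cohomology vanishes nevertheless.

The method is taken from the work of Besson, Jeralds and Kiers \cite{BJK} on weight multiplicities of Demazure modules. They locate the faces of a Demazure polytope by Demazure products, bring a face into standard position by applying further Demazure products, and then reduce to a Levi subgroup. We carry out these three steps for the semi-infinite orders on alcoves, in Lemma \ref{Peak}, Lemma \ref{Principal} and Proposition \ref{Reduction} respectively.

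\subsection{Geometric formulas}
We identify $\Waff$ with the set of alcoves, and write $A_0$ for the base alcove; the remaining notation is fixed in Section \ref{Notation}. For a dominant coweight $\lambda$ and a subset $J$ of the index set $I$ of the simple roots, let $V_J(\lambda)$ be the $|J|$-dimensional volume of $\conv(W_J\lambda)$, normalized by the coroot lattice of $J$. If an alcove $B$ lies in the Weyl chamber $gC_+$, put
$$
\lambda(B):=\sum_{i\in I}\lfloor\alpha_i(g^{-1}B)\rfloor\,\omega_i^\vee .
$$
The \emph{class} of $B$ is its orbit under translation by the coweight lattice. There are finitely many classes, and finitely many regions of the Shi arrangement.

\begin{theorem}\label{Geometric}
For each Shi region $R$ and each class $\mathcal O$ there are rational numbers $c_J$, with $c_I=|W|$, such that every alcove $B\in\mathcal O$ contained in $R$ satisfies
$$
\big|[A_0,B]\big|=\sum_{J\subseteq I}c_J\,V_J(\lambda(B)).
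$$
\end{theorem}

There is no genericity assumption on $B$. The lowest two-sided cell accounts for $|W|$ of the Shi regions \cite{Shi}.

The same method counts the admissible sets $\Adm(\mu)$ of Kottwitz and Rapoport \cite{KR}, which index the strata of local models of Shimura varieties at Iwahori level. Let $E$ be the polynomial whose value at a dominant coweight $\lambda$ is the number of points of $\lambda+Q^\vee$ in $\conv(W\lambda)$. For $u,v\in W$, let $d(u,v)$ be the least $d\in Q^\vee$ such that $uA_0-d$ lies below $vA_0$ in the semi-infinite order. These are the minimal weights of paths in the quantum Bruhat graph \cite{Po,Sch}.

\begin{theorem}\label{Admissible}
For every dominant coweight $\mu$,
$$
|\Adm(\mu)|=\frac1{|W|}\sum_{u,v\in W}E\big(\mu-d(u,v)\big).
$$
In particular, $|\Adm(\mu)|$ is a polynomial in $\mu$ on the closed dominant cone.
\end{theorem}

Finally, for a coweight $\lambda$ let $\Psi(\lambda):=\{\mu: t^\mu W\le t^\lambda W\}$. This is the set of torus-fixed points in the closure of an Iwahori orbit in the affine Grassmannian. Besson and Hong \cite{BH} asked whether it is determined by its convex hull. Black and Weigandt \cite{BW} proved this for $GL_n$, and thereby settled a conjecture of Monical, Tokcan and Yong \cite{MTY} on nonsymmetric Macdonald polynomials.

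\begin{theorem}\label{Convex}
In every type, $\Psi(\lambda)=\conv(\Psi(\lambda))\cap(\lambda+Q^\vee)$. Consequently the nonsymmetric Macdonald polynomial $E_\lambda(x;q,t)$, with generic parameters, has a saturated Newton polytope with respect to $\lambda+Q^\vee$.
\end{theorem}

\subsection{Relation to earlier work}
The semi-infinite order is due to Lusztig \cite{Lu}, and most of our lemmas about it are known in some form. Lemma \ref{Peak} is close to results of \cite{BJK3} and to Schremmer's formula for Demazure products \cite{Sch}. For Corollary \ref{AdmPeak}, see \cite{HN,HH}. Lemma \ref{Principal} is equivalent to a theorem of Postnikov \cite{Po}, and Lemma \ref{Fold} is a version of a result of Ishii, Naito and Sagaki \cite{INS}. The convexity statement, Theorem \ref{Precise}(1), can also be extracted from Schremmer's criterion for the Bruhat order \cite{Sch}. We prove all of these directly.

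To our knowledge, the vanishing theorem and Theorems \ref{Geometric} and \ref{Admissible} are new. The proof of the vanishing theorem is modelled on the combinatorial lemma of Langlands \cite[\S6]{Ar}.

\subsection{Outline of the paper}
Section 2 fixes notation and recalls what we need from toric geometry. In Section 3 we attach polytopes to an interval and state Theorem \ref{Precise}. Its two parts are proved in Sections 4 and 5, and Section 6 derives the theorems above.

\section{Notations and preliminaries on alcoves}\label{Notation}

\subsection{Notation for root systems}
Let $V$ be a real vector space and $\Phi\subset V^*$ a reduced crystallographic root system spanning $V^*$. We write $Q^\vee\subseteq P^\vee\subset V$ for the coroot and coweight lattices, and we fix a $W$-invariant inner product. The dominant chamber is $C_+$, with simple roots $\alpha_i$ and fundamental coweights $\omega_i^\vee$, for $i\in I$.

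A Weyl chamber $C\subset V$ has positive roots $\Phi_C^+$ and simple roots $\Delta_C$. Its \emph{fundamental weights} form the basis of $V^*$ dual to $\{\alpha^\vee:\alpha\in\Delta_C\}$. We write $\mu\le_C\nu$ if $\nu-\mu\in\sum_{\alpha\in\Delta_C}\Z_{\ge0}\alpha^\vee$. For $C=gC_+$ and $\lambda\in P^\vee$ we put $\lambda_C:=g\lambda$.

\subsection{Alcove combinatorics}
The \emph{walls} are the hyperplanes $H_{\alpha,k}=\{\alpha=k\}$, for $\alpha\in\Phi$ and $k\in\Z$. The reflections $r_H$ in the walls generate $\Waff=W\ltimes Q^\vee$, and $\bar z\in W$ denotes the linear part of $z\in\Waff$. This group acts simply transitively on alcoves. The base alcove $A_0$ is given by $0<\alpha<1$ for $\alpha\in\Phi^+_{C_+}$, and $b_A$ denotes the barycenter of an alcove $A$. The rule $(zA_0)s=zsA_0$ defines a right action which commutes with the left action. For a simple reflection $s$ of $\Waff$, the alcoves $A$ and $As$ are separated by exactly one wall.

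The Bruhat order is generated by the relations $A<r_HA$, where $A$ and $A_0$ lie on the same side of $H$. We use \cite{BB} for its standard properties. The map $w\mapsto wA_0$ identifies each $\Waff$-coset of the extended affine Weyl group $W\ltimes P^\vee$ with the poset of alcoves. Under this identification, the admissible set of a dominant $\mu\in P^\vee$ is
$$
\Adm(\mu)=\bigcup_C\,[A_0,A_0+\mu_C].
$$

For an alcove $B$ put $n_\beta(B):=\lfloor\beta(b_B)\rfloor-\lfloor\beta(b_{A_0})\rfloor$ and
$$
N(B):=\{\beta\in\Phi: n_\beta(B)\ge1\}.
$$
Since $n_{\beta+\gamma}\ge n_\beta+n_\gamma-1$, the set $N(B)$ contains every root which is a sum of two of its elements. The \emph{Shi regions} are the components of the complement of the walls $H_{\alpha,0}$ and $H_{\alpha,1}$, for $\alpha\in\Phi^+_{C_+}$. Two alcoves lie in the same Shi region exactly when they have the same set $N$. Each region lies in a single Weyl chamber, whose positive roots contain $N$.

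\subsection{Semi-infinite orders}
Let $\eta\in V^*$ be an integral weight. A step $A\to r_HA$ is \emph{$\eta$-raising} if it increases the value of $\eta$ on the barycenter. We write $A\preceq_\eta A'$ if $A'$ can be reached from $A$ by such steps.

For $\eta$ regular and dominant with respect to $C$, this order depends only on $C$, and we denote it by $\preceq_C$. Thus $\preceq_C$ is generated by the reflections in $H_{\alpha,k}$, with $\alpha\in\Phi_C^+$, which carry an alcove from the side $\alpha<k$ to the side $\alpha>k$. It is invariant under translation by $P^\vee$. If $\eta$ is any $C$-dominant weight, then $A\preceq_\eta A'$ implies $A\preceq_CA'$.

Fix $C$ and a simple reflection $s$. We write $A*s$ for the larger of $A$ and $As$ with respect to $\preceq_C$, and $A\triangleleft s$ for the smaller. The former is the Demazure product for this order.

\begin{lemma}\label{Lifting}
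The maps $A\mapsto A*s$ and $A\mapsto A\triangleleft s$ preserve $\preceq_C$.
\end{lemma}

\begin{proof}
It suffices to consider one step $A\prec_Cr_HA$. If $H$ separates $A$ from $As$, then $r_HA=As$ and the two alcoves have the same image under both maps. Otherwise $As\prec_C(r_HA)s$ as well, and the claim follows.
\end{proof}

\subsection{The toric variety of the Weyl fan}
The fundamental weights of all the chambers are the vertices of the Coxeter complex $\Sigma$. The cones over its simplices form a smooth complete fan. Let $Y$ be the corresponding toric variety, with character lattice $Q^\vee$, and let $D_\eta$ be the divisor of the ray through $\eta$.

A family $\nu=(\nu_C)$ in $Q^\vee$ is \emph{compatible} if there is a function $h$ on the vertices of $\Sigma$ with $h(\eta)=\eta(\nu_C)$ whenever $\eta$ is a fundamental weight of $C$. Such a family defines the equivariant line bundle $\cL(\nu):=\mathcal O_Y\big(\sum_\eta h(\eta)D_{-\eta}\big)$. For $\mu\in Q^\vee$, let $K_\mu$ be the full subcomplex of $\Sigma$ on the vertices with $\eta(\mu)>h(\eta)$. By \cite[Theorem 9.1.3]{CLS},
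\begin{equation}\label{Cohomology}
H^i(Y,\cL(\nu))_\mu\cong\widetilde H^{i-1}(K_\mu;\mathbb C).
\end{equation}
The localization formula \cite[\S13.2]{CLS} reads
\begin{equation}\label{Localization}
\sum_i(-1)^i\operatorname{ch}H^i(Y,\cL(\nu))=\sum_C\frac{e^{\nu_C}}{\prod_{\alpha\in\Delta_C}(1-e^{-\alpha^\vee})}.
\end{equation}

For $\lambda\in P^\vee$ the family $(\lambda_C-\lambda)_C$ is compatible, and we denote its line bundle by $\cM_\lambda$. If $\lambda$ is dominant, $\cM_\lambda$ is the nef bundle of the polytope $\conv(W\lambda)-\lambda$. Hence $\chi(\cM_\lambda)=E(\lambda)$ for dominant $\lambda$, and then for all $\lambda$, since both sides are polynomials.

\begin{lemma}\label{RR}
For each line bundle $\cL$ on $Y$ there are rational numbers $a_J$, with $a_I=1$, such that $\chi(\cL\otimes\cM_\lambda)=\sum_Ja_JV_J(\lambda)$ for all dominant $\lambda\in P^\vee$.
\end{lemma}

\begin{proof}
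The class $\operatorname{ch}(\cL)\operatorname{Td}(Y)\cap[Y]$ is a rational combination of classes of orbit closures, in which $[Y]$ has coefficient $1$. The integral of $\operatorname{ch}(\cM_\lambda)$ over an orbit closure is the normalized volume of the corresponding face of $\conv(W\lambda)$ \cite[\S13.4]{CLS}. This volume is $V_J(\lambda)$, where $J$ depends only on the orbit. Now apply the Hirzebruch--Riemann--Roch theorem.
\end{proof}

\section{Polytopes for Bruhat intervals}

\subsection{Peaks}
We work with the following class of sets of alcoves.

\begin{definition}
A \emph{peaked ideal} is a finite lower ideal $X$ of the Bruhat order which, for every chamber $C$, has a greatest element $X_C$ with respect to $\preceq_C$.
\end{definition}

\begin{lemma}\label{Peak}
Every interval $X=[A_0,B]$ is a peaked ideal. Write $X_C=zB$ with $z\in\Waff$. Then
\begin{itemize}
\item[(a)] $\bar zN(B)\subseteq\Phi_C^+$;
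\item[(b)] $zA_0\preceq_CA_0$;
\item[(c)] $z$ depends only on $C$ and on the Shi region of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove the first assertion, (a) and (b) by induction on the length of $B$, the case $B=A_0$ being clear. Let $B=B's>B'$. Let $H$ be the wall between $B'$ and $B$, and $\beta$ the root which is constant on $H$ and increases from $B'$ to $B$. Then $N(B)=N(B')\cup\{\beta\}$.

Let $z'B'$ be the greatest element of $X'=[A_0,B']$. Since $X=X'\cup X's$, Lemma \ref{Lifting} shows that $(z'B')*s$ is the greatest element of $X$. There are two cases.

If $\bar z'\beta\in\Phi_C^+$, this element is $z'B$. So $z=z'$, and (a) and (b) hold.

If $-\bar z'\beta\in\Phi_C^+$, it is $z'B'$. So $z=z'r_H$ and $\bar z\beta\in\Phi_C^+$. Let $\gamma\in N(B')$, and note that $\gamma\ne\pm\beta$. We have
$$
\bar z\gamma=\bar z'(s_\beta\gamma)=\bar z'\gamma-\gamma(\beta^\vee)\,\bar z'\beta .
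$$
If $\gamma(\beta^\vee)\ge0$, this root is $C$-positive. If $\gamma(\beta^\vee)<0$, then $s_\beta\gamma$ is obtained from $\gamma$ by repeatedly adding $\beta$ along a root string. Hence it lies in $N(B)\setminus\{\beta\}=N(B')$, and $\bar z\gamma\in\Phi_C^+$ again. This proves (a). Next, $A_0$ and $B'$ lie on the same side of $H$, so $z'A_0$ lies on the $C$-positive side of $z'H$. Therefore $zA_0=r_{z'H}z'A_0\prec_Cz'A_0$, which gives (b).

For (c), a Shi region is convex, so any two of its alcoves are joined by a gallery inside it. If $B'<B$ are adjacent and $N(B')=N(B)$, then $\beta\in N(B')$. By (a) we are in the first case, and $z=z'$.
\end{proof}

\begin{corollary}\label{AdmPeak}
The set $\Adm(\mu)$ is a peaked ideal, with $\Adm(\mu)_C=A_0+\mu_C$.
\end{corollary}

\begin{proof}
Let $B=A_0+\lambda$ with $\lambda\in W\mu$, so that $N(B)=\{\beta:\beta(\lambda)>0\}$. By (a), $\bar z\lambda$ is $C$-dominant, and so it equals $\mu_C$. By (b), $zB=zA_0+\mu_C\preceq_CA_0+\mu_C$.
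\end{proof}

\subsection{Inequalities}
To compare two alcoves, we move them together by Demazure products until they differ by a translation.

\begin{lemma}\label{Principal}
For alcoves $A,A'$ and a chamber $C$, there is a unique $\nu\in Q^\vee$ such that
$$
\{\mu\in Q^\vee: A+\mu\preceq_CA'\}=\{\mu\in Q^\vee:\mu\le_C\nu\}.
$$
\end{lemma}

\begin{proof}
Denote the left side by $M(A,A')$. It contains some $\mu_0$: if $A+\mu_0$ lies deep enough in $-C$, a minimal gallery from it to $A'$ rises at every step.

Suppose first that $A'=A+\nu$. For $\alpha\in\Phi_C^+$, translation by $\alpha^\vee$ is a composite of two rising steps. Conversely, each rising step moves the barycenter by a positive multiple of a $C$-positive coroot. So the lemma holds in this case.

In general, if $A\prec_CAs$, then Lemma \ref{Lifting} gives
\begin{equation}\label{Transport}
M(A,A')=M(As,A'*s).
\end{equation}
Indeed, one inclusion follows by applying $*s$ and the other by applying $\triangleleft s$.

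Choose $\xi\in Q^\vee\cap C$ and a minimal gallery from $A$ to $A+\xi$. It rises at every step, and it crosses a wall for each root in $\Phi^+_C$. Continue it periodically to an infinite gallery $(A_n)$. Applying \eqref{Transport} along this gallery gives alcoves $A'_n$ with $M(A_n,A'_n)=M(A,A')$.

Put $\ell_C(Z):=\sum_{\alpha\in\Phi_C^+}\lfloor\alpha(b_Z)\rfloor$. The integer $\ell_C(A'_n)-\ell_C(A_n)$ is unchanged when $A'_n$ moves, and drops by one when $A'_n$ stays in place. It is bounded below, because $A_n+\mu_0\preceq_CA'_n$ and $\ell_C(Z)$ differs from $\sum_{\alpha\in\Phi_C^+}\alpha(b_Z)$ by a bounded amount. So from some point on, $A'_n$ moves at every step. Then $A'_n=gA_n$ for all large $n$, with $g\in\Waff$ fixed. Both galleries rise, so $\bar g\Phi_C^+=\Phi_C^+$. Thus $g$ is a translation, and we are in the first case.
\end{proof}

Let $X$ be a peaked ideal and $A$ an alcove. We write $\nu_C(A)$ for the element attached by Lemma \ref{Principal} to the pair $(A,X_C)$, and we put
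$$
X(A):=\{\mu\in Q^\vee: A+\mu\in X\}.
$$
Note that $\nu_C(A+\mu)=\nu_C(A)-\mu$ for $\mu\in Q^\vee$. We can now state our main result precisely.

\begin{theorem}\label{Precise}
Let $X$ be a peaked ideal and $A$ an alcove.
\begin{itemize}
\item[(1)] $X(A)=\{\mu\in Q^\vee:\mu\le_C\nu_C(A)\text{ for all }C\}$. Moreover, it suffices to test the chamber $C$ containing $A+\mu$.
\item[(2)] The family $\nu(A)=(\nu_C(A))_C$ is compatible, and $H^i(Y,\cL(\nu(A)))=0$ for all $i>0$.
\end{itemize}
Consequently $|X(A)|=\chi(\cL(\nu(A)))$, and
\begin{equation}\label{Brion}
\sum_{\mu\in X(A)}e^\mu=\sum_C\frac{e^{\nu_C(A)}}{\prod_{\alpha\in\Delta_C}(1-e^{-\alpha^\vee})}.
\end{equation}
\end{theorem}

The last sentence follows from (1), (2), \eqref{Cohomology} and \eqref{Localization}.

\begin{example}
In type $A_1$, identify $V$ with $\mathbb R$ by means of $\alpha$, so that $\alpha^\vee=2$ and $A_0=(0,1)$. Take $X=\{A_0\}$ and $A=(1,2)$. Then $\nu_{C_+}(A)=-2$ and $\nu_{-C_+}(A)=0$, so $X(A)$ is empty. The line bundle is $\mathcal O(-1)$ on $\mathbb P^1$. It is not nef, but it has no cohomology, and the two terms on the right of \eqref{Brion} cancel.
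\end{example}

\section{Proof of Theorem \ref{Precise}(1)}

We compare the two orders by moving the base alcove. For an alcove $F$, let $\le_F$ be the Bruhat order with base $F$.

\begin{lemma}\label{Chamber}
If $A\subset C$ and $A\preceq_CZ$, then $A\le Z$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ be adjacent across a wall $H$, with $A$ on the same side as $F'$. We claim that $A\le_FZ$ implies $A\le_{F'}Z$. The reflection $r_H$ is simple for the base $F$, and $r_HA<_FA$. The lifting property therefore gives $r_HA\le_Fr_HZ$. Applying $r_H$ proves the claim.

A chain from $A$ to $Z$ for $\preceq_C$ involves finitely many walls. Take $F=A_0-\xi$, with $\xi\in Q^\vee\cap C$ so deep that $F$ lies on the $C$-negative side of all of them. Then $A\le_FZ$. A minimal gallery from $F$ to $A_0$ crosses only walls $H_{\alpha,k}$ with $\alpha\in\Phi_C^+$ and $k\le0$, each from its negative to its positive side. Since $A\subset C$, it lies on the positive side of each of these walls. The claim applies at every step, and gives $A\le Z$.
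\end{proof}

\begin{proof}[Proof of Theorem \ref{Precise}(1)]
If $A+\mu\in X$, then $A+\mu\preceq_CX_C$ for every $C$, that is, $\mu\le_C\nu_C(A)$. Conversely, suppose that this inequality holds for the chamber $C$ containing $A+\mu$. Lemma \ref{Chamber} gives $A+\mu\le X_C$, and so $A+\mu\in X$.
\end{proof}

\section{Proof of Theorem \ref{Precise}(2)}

\subsection{Folding along a Levi subsystem}
Fix an integral weight $\eta$, and put $\Phi_\eta:=\{\alpha\in\Phi:\eta(\alpha^\vee)=0\}$. We call the walls $H_{\alpha,k}$ with $\alpha\in\Phi_\eta$ the \emph{$\eta$-walls}, and the components of their complement the \emph{$\eta$-alcoves}. The reflections in the $\eta$-walls generate a group $\Waff_\eta$. It preserves the function $\eta$, hence the order $\preceq_\eta$, and it acts simply transitively on the $\eta$-alcoves.

Let $\mathfrak m$ be the $\eta$-alcove containing $A_0$. For an alcove $A$, let $\pi A$ be the unique alcove of $\Waff_\eta A$ contained in $\mathfrak m$.

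\begin{lemma}\label{Fold}
If $\eta$ is $C$-dominant and $A\preceq_CA'$, then $\pi A\preceq_\eta\pi A'$.
\end{lemma}

\begin{proof}
Each step of a chain from $A$ to $A'$ is either $\eta$-raising or given by an element of $\Waff_\eta$. Hence there is a chain of $\eta$-raising steps from $\pi A$ to some alcove of $\Waff_\eta A'$. The values of $\eta$ on barycenters form a discrete set, so such chains have bounded length. Choose a longest one. We show that none of its steps crosses an $\eta$-wall. The chain then stays in $\mathfrak m$ and ends at $\pi A'$, as required.

Suppose that an $\eta$-wall $H$ separates $Z$ from $rZ$, for some step $Z\to rZ$. As this step is $\eta$-raising, the wall of $r$ is not parallel to $H$. So $r$ and $r_H$ generate a finite dihedral group $G$, and the orbit $Gb_Z$ lies on a circle. The function $\eta$ is invariant under $r_H$ and is not constant on this circle. It is therefore strictly monotone along the open half of the circle which lies on the same side of $H$ as $Z$.

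Consecutive points of the orbit on this half-circle are exchanged by reflections in $G$. The point $r_Hr\,b_Z$ is one of them, and $\eta$ is larger there than at $b_Z$. Since $r_Hr$ is a rotation, we get an $\eta$-raising chain from $Z$ to $r_HrZ$ with a positive even number of steps. Replace the step $Z\to rZ$ by this chain, and apply $r_H$ to the rest of the original chain. The result is a longer chain from $\pi A$ to $\Waff_\eta A'$, a contradiction.
\end{proof}

\begin{lemma}\label{ToBase}
We have $\pi A\le A$ for every alcove $A$. If $\alpha<0$ on $A$ for all $\alpha\in\Phi_\eta\cap\Phi_C^+$, then also $A\preceq_C\pi A$.
\end{lemma}

\begin{proof}
Choose a minimal gallery of $\eta$-alcoves from the one containing $A$ to $\mathfrak m$. Reflecting $A$ successively in the walls crossed leads to $\pi A$. Each of these walls separates both $A$ and the current alcove from $A_0$, so each step goes down in the Bruhat order.

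Write such a wall as $H_{\alpha,k}$ with $\alpha\in\Phi_\eta\cap\Phi_C^+$. Under the extra hypothesis $\alpha<0$ on $A$, while $\alpha>-1$ on $A_0$. So $A$ must be on the side $\alpha<k$, and each step rises for $\preceq_C$.
\end{proof}

\subsection{The reduction rule}
From now on $X$ is a peaked ideal. The next proposition says that, on the antidominant side of a Levi subsystem, the inequalities coming from that subsystem hold automatically.

\begin{proposition}\label{Reduction}
Let $\eta$ be dominant for both $C$ and $C'$, and suppose that $A\preceq_CX_C$. If $A'\in\Waff_\eta A$ and $\alpha<0$ on $A'$ for all $\alpha\in\Phi_\eta\cap\Phi^+_{C'}$, then $A'\preceq_{C'}X_{C'}$.
\end{proposition}

\begin{proof}
By Lemma \ref{Fold} we have $\pi A\preceq_\eta\pi X_C$, and hence $\pi A\preceq_{C'}\pi X_C$. By Lemma \ref{ToBase}, $\pi X_C\le X_C$, so $\pi X_C\in X$. The second part of that lemma now gives
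$$
A'\preceq_{C'}\pi A'=\pi A\preceq_{C'}\pi X_C\preceq_{C'}X_{C'}.\qedhere
$$
\end{proof}

\begin{corollary}\label{Compatible}
For every alcove $A$, the family $\nu(A)$ is compatible.
\end{corollary}

\begin{proof}
Let $\eta$ be a fundamental weight of both $C$ and $C'$. Choose $\kappa$ in the coroot lattice of $\Phi_\eta$ so that every $\alpha\in\Phi_\eta\cap\Phi^+_{C'}$ is negative on $A+\nu_C(A)+\kappa$. Proposition \ref{Reduction}, applied to $A+\nu_C(A)$, gives $\nu_C(A)+\kappa\le_{C'}\nu_{C'}(A)$. Hence $\eta(\nu_C(A))\le\eta(\nu_{C'}(A))$, and equality follows by symmetry.
\end{proof}

\subsection{Vanishing}
Fix an alcove $A$, and let $C_0$ be the chamber containing it. Let $h$ be the function attached to $\nu(A)$. For a chamber $C$ we consider two sets of its fundamental weights:
\begin{itemize}
\item $N_C$ consists of those $\eta$ with $h(\eta)<0$;
\item $D_C$ consists of those dual to $\alpha^\vee$, for the roots $\alpha\in\Delta_C$ which are negative on $C_0$.
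\end{itemize}
The set $D_C$ is empty only for $C=C_0$.

\begin{lemma}\label{Langlands}
If $C\ne C_0$, then $N_C\neq D_C$.
\end{lemma}

\begin{proof}
Suppose that $N_C=D_C$. Let $J\subseteq\Delta_C$ be the nonempty set of simple roots which are negative on $C_0$. Then $\nu_C(A)=\mu_+-\mu_-$, where
$$
\mu_+\in\sum_{\beta\in\Delta_C\setminus J}\Z_{\ge0}\,\beta^\vee,\qquad \mu_-\in\sum_{\alpha\in J}\Z_{>0}\,\alpha^\vee .
$$
Let $\eta$ be the sum of the fundamental weights of $C$ outside $D_C$, so that $\Phi_\eta$ has base $J$. The alcove $A+\mu_+$ lies in the $\Waff_\eta$-orbit of $A+\nu_C(A)$.

Each $\alpha\in J$ is negative on $A$, and satisfies $\alpha(\mu_+)\le0$. So $\alpha$ is negative on $A+\mu_+$. Proposition \ref{Reduction}, with $C'=C$, gives $A+\mu_+\preceq_CX_C$. This says that $\mu_+\le_C\mu_+-\mu_-$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Precise}(2)]
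By Corollary \ref{Compatible} and \eqref{Cohomology}, it suffices to show that each complex $K_\mu$ is empty or contractible. Replacing $A$ by $A+\mu$, we may assume that $\mu=0$. The simplices of $K_0$ lying in a chamber $C$ are the subsets of $N_C$. If $N_{C_0}$ is empty, then $A\in X$ by part (1), and $K_0$ is empty. So assume that $N_{C_0}$ is nonempty.

Order the chambers by increasing gallery distance from $C_0$. This is a shelling of $\Sigma$, in which the faces of $C$ lying in no earlier chamber are those containing $D_C$ \cite[Theorem 2.1]{Bj}. We build $K_0$ in this order, beginning with the nonempty simplex $N_{C_0}$.

At a later chamber $C$, the new simplices are the sets $\sigma$ with $D_C\subseteq\sigma\subseteq N_C$. If there are any, then $D_C\subsetneq N_C$ by Lemma \ref{Langlands}. The simplex $N_C$ is then attached along the union of its faces not containing $D_C$. This union is a cone whose apex is any vertex of $N_C\setminus D_C$, so the homotopy type does not change. Hence $K_0$ is contractible.
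\end{proof}

\section{Proofs of the geometric formulas}

\subsection{Lower intervals}
We first determine how the peaks vary within a Shi region.

\begin{lemma}\label{Shift}
Let $B_1$ and $B=B_1+\kappa$, with $\kappa\in P^\vee$, lie in the same Shi region. Put $\delta:=\lambda(B)-\lambda(B_1)$. Then $[A_0,B]_C=[A_0,B_1]_C+\delta_C$ for every chamber $C$.
\end{lemma}

\begin{proof}
Let $N=N(B)=N(B_1)$, and let $gC_+$ be the chamber containing the region. Then $\delta=g^{-1}\kappa$. By Lemma \ref{Peak}(c), the two peaks are $zB$ and $zB_1$ for the same $z$, so they differ by $\bar z\kappa$.

Let $S$ be the set of roots $\beta$ with $\pm\beta\notin N$. For $\beta\in S$ we have $n_\beta(B)=n_\beta(B_1)=0$, and so $\beta(\kappa)=0$. By Lemma \ref{Peak}(a), the roots of $N$ are positive on $\bar z^{-1}C$ as well as on $gC_+$. These two chambers are therefore separated only by hyperplanes of roots in $S$. Thus $\bar z^{-1}C=ygC_+$, where $y$ is a product of reflections fixing $\kappa$. It follows that $\delta_C=\bar zyg\,\delta=\bar z\kappa$.
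\end{proof}

\begin{proof}[Proof of Theorem \ref{Geometric}]
Fix $B_1\in\mathcal O$ inside $R$; if there is none, there is nothing to prove. For $u\in W$, let $\nu^u$ be the family attached to the ideal $[A_0,B_1]$ and the alcove $uA_0$.

Let $B=B_1+\kappa$ lie in $R$, and let $\delta$ be as in Lemma \ref{Shift}. The alcoves $uA_0+\kappa$, for $u\in W$, represent the $Q^\vee$-orbits of alcoves. By that lemma, the family attached to $[A_0,B]$ and $uA_0+\kappa$ is $(\nu^u_C+\delta_C-\kappa)_C$. Adding a constant to a family does not change the Euler characteristic. So Theorem \ref{Precise} gives
$$
\big|[A_0,B]\big|=\sum_{u\in W}\chi\big(\cL(\nu^u)\otimes\cM_{\lambda(B_1)}^{-1}\otimes\cM_{\lambda(B)}\big).
$$
The first two factors do not depend on $B$, and $\lambda(B)$ is dominant. Apply Lemma \ref{RR} to each of the $|W|$ terms.
\end{proof}

The same argument shows that the span of the polynomials $V_J$ is stable under translation of the variable. So the way in which $\lambda(B)$ is normalized does not affect the theorem.

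\begin{example}
In type $A_2$ we have $V_I(a\omega_1^\vee+b\omega_2^\vee)=\frac12(a^2+4ab+b^2)$. The alcoves $A_0+a\omega_1^\vee$ with $a\ge1$ lie in one Shi region. By Theorem \ref{Geometric}, the intervals below them have size $3a^2+ca+c'$. Listing subwords gives the sizes $4$ and $14$ for $a=1$ and $a=2$, so the size is $3a^2+a$ for all $a\ge1$. This formula fails for $a=0$, where the alcove lies in a different region.
\end{example}

\subsection{Admissible sets}
Here the dependence on the base alcove can be removed by averaging over $W$.

\begin{proof}[Proof of Theorem \ref{Admissible}]
By definition, $-d(u,v)$ is the element attached by Lemma \ref{Principal} to the pair $(uA_0,vA_0)$ and the chamber $C_+$. Take $X=\Adm(\mu)$. By Corollary \ref{AdmPeak}, for $C=gC_+$ we have
$$
\nu_C(uA_0+\mu)=g\big(\mu-d(g^{-1}u,g^{-1})\big)-\mu .
$$
Put $\Pi:=\prod_{i\in I}(1-e^{-\alpha_i^\vee})$. Summing \eqref{Brion} over $u\in W$ gives
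$$
F:=\sum_{u\in W}\ \sum_{\kappa\in X(uA_0+\mu)}e^{\mu+\kappa}=\sum_{g\in W}g\Big(\Pi^{-1}\sum_{u\in W}e^{\mu-d(u,g^{-1})}\Big).
$$
The sum of the coefficients of $F$ is $|X|$. Symmetrizing, we find
$$
\sum_{y\in W}yF=\sum_{u,v\in W}\ \sum_{g\in W}g\big(\Pi^{-1}e^{\mu-d(u,v)}\big).
$$
By \eqref{Localization}, for any $\lambda\in P^\vee$ the expression $\sum_gg(\Pi^{-1}e^\lambda)$ is a Laurent polynomial whose coefficients sum to $\chi(\cM_\lambda)=E(\lambda)$. Comparing sums of coefficients proves the theorem.
\end{proof}

\begin{example}
In type $A_2$, the element $d(u,v)$ takes the values $0$, $\alpha_1^\vee$, $\alpha_2^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$ for $19$, $5$, $5$ and $7$ pairs respectively. Since $E=V_I+\frac32(a+b)+1$, we obtain
$$
|\Adm(a\omega_1^\vee+b\omega_2^\vee)|=3(a^2+4ab+b^2)+3(a+b)+1
$$
for all $a,b\ge0$. The values at $0$, $\omega_1^\vee$, $2\omega_1^\vee$ and $\omega_1^\vee+\omega_2^\vee$ are $1$, $7$, $19$ and $25$.
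\end{example}

\subsection{The affine Grassmannian}
The last application needs only the first part of Theorem \ref{Precise}.

\begin{proof}[Proof of Theorem \ref{Convex}]
Let $w$ be the longest element of $t^\lambda W$, and put $X=[A_0,wA_0]$. Then $\mu\in\Psi(\lambda)$ if and only if $t^\mu\le w$. Hence $\Psi(\lambda)=\lambda+X(A_0+\lambda)$. By Theorem \ref{Precise}(1), this set is cut out of $\lambda+Q^\vee$ by linear inequalities. So it contains every point of $\lambda+Q^\vee$ in its convex hull.

For the second statement, we choose $\Phi$ so that the exponents of $E_\lambda$ lie in $P^\vee$. The formula of Ram and Yip \cite[Theorem 3.1]{RY} expresses $E_\lambda$ as a sum over all subwords of a reduced word for the shortest element of $t^\lambda W$. A subword whose product lies in $t^\mu W$ contributes a multiple of $x^\mu$, with a coefficient which is positive when $0<t<1$ and $q>0$ is small. There is therefore no cancellation, and the support of $E_\lambda$ is $\Psi(\lambda)$.
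\end{proof}

\begin{thebibliography}{CFLP2}

\bibitem[Ar]{Ar} J.~Arthur, \emph{A trace formula for reductive groups I: terms associated to classes in $G(\mathbb Q)$}, Duke Math. J. \textbf{45} (1978).

\bibitem[BH]{BH} M.~Besson and J.~Hong, \emph{A combinatorial study of affine Schubert varieties in the affine Grassmannian}, Transform. Groups \textbf{27} (2022).

\bibitem[BJK1]{BJK3} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Affine Demazure weight polytopes and twisted Bruhat orders}, preprint.

\bibitem[BJK2]{BJK} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Reduction rules for Demazure modules}, arXiv:2602.13966.

\bibitem[Bj]{Bj} A.~Bj\"orner, \emph{Some combinatorial and algebraic properties of Coxeter complexes and Tits buildings}, Adv. Math. \textbf{52} (1984).

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

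\bibitem[BW]{BW} A.~Black and A.~Weigandt, \emph{Saturation for non-symmetric Macdonald polynomials}, preprint, 2025.

\bibitem[Br]{Br} M.~Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988).

\bibitem[CFLP1]{CFLP1} F.~Castillo, D.~de la Fuente, N.~Libedinsky and D.~Plaza, \emph{On the size of Bruhat intervals}, preprint, 2023.

\bibitem[CFLP2]{CFLP2} F.~Castillo, D.~de la Fuente, N.~Libedinsky and D.~Plaza, \emph{Paper BOAT}, preprint, 2025.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[HH]{HH} T.~Haines and X.~He, \emph{Vertexwise criteria for admissibility of alcoves}, Amer. J. Math. \textbf{139} (2017).

\bibitem[HN]{HN} T.~Haines and B.~C.~Ng\^o, \emph{Alcoves associated to special fibers of local models}, Amer. J. Math. \textbf{124} (2002).

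\bibitem[INS]{INS} M.~Ishii, S.~Naito and D.~Sagaki, \emph{Semi-infinite Lakshmibai--Seshadri path model for level-zero extremal weight modules over quantum affine algebras}, Adv. Math. \textbf{290} (2016).

\bibitem[KR]{KR} R.~Kottwitz and M.~Rapoport, \emph{Minuscule alcoves for $GL_n$ and $GSp_{2n}$}, Manuscripta Math. \textbf{102} (2000).

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. \textbf{37} (1980).

\bibitem[MTY]{MTY} C.~Monical, N.~Tokcan and A.~Yong, \emph{Newton polytopes in algebraic combinatorics}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem[Po]{Po} A.~Postnikov, \emph{Quantum Bruhat graph and Schubert polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005).

\bibitem[RY]{RY} A.~Ram and M.~Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. \textbf{226} (2011).

\bibitem[Sch]{Sch} F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math. Sigma \textbf{12} (2024).

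\bibitem[Shi]{Shi} J.-Y.~Shi, \emph{A two-sided cell in an affine Weyl group}, J. London Math. Soc. (2) \textbf{36} (1987).

\end{thebibliography}

\end{document}
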